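\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
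\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{thm}

\title{A uniform Poincar\'e Lemma on singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Poincar\'e Lemma for reflexive differential forms that holds on every normal complex space: a closed form of degree $i\geq 2$ is locally exact as soon as it is divisible by the $(2i-2)$-th power of the Jacobian ideal. The exponent depends neither on the singularity nor on its dimension. On klt base spaces it drops to $2i-4$. Explicit examples show that neither exponent can be lowered by more than one.

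More generally, we prove a theorem of Brian\c{c}on-Skoda type for the exterior derivative and arbitrary ideals. As a consequence, the cohomology of the reflexive de Rham complex is determined on an explicit finite neighborhood of the singular locus. Likewise, the singular cohomology of any subspace of an $n$-dimensional manifold is recovered from the differential forms on the thickening defined by the $2n$-th power of its ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

On a complex manifold every closed holomorphic form of positive degree has a local primitive. On a normal complex space $X$ of dimension $n$ the natural substitutes for holomorphic forms are the reflexive forms, i.e., the holomorphic forms on the smooth locus. For $p\in X$ they give a complex
\[(\star)\qquad 0\to\bC\to\sO_{X,p}\xrightarrow{d}\Omega^{[1]}_{X,p}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{[n]}_{X,p}\to 0,\]
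which need not be exact. J\"order~\cite{Jor14} asked for the meaning of its cohomology groups $P^i_{\mathrm{refl}}(X_p)$. Earlier, Greb, Kebekus and Peternell~\cite[Sect.~5]{GKP14} had raised the problem of how much of the Poincar\'e Lemma survives in higher degrees on klt spaces.

Exactness of $(\star)$ is known under restrictions on the singularity, for instance
\begin{itemize}
\item for \emph{toroidal singularities}, \cite{Dan78},
\item in degrees $\leq 2$ for \emph{isolated rational singularities}, \cite{CF02}, and for locally algebraic \emph{klt base spaces}, \cite{GKP14,Jor14}, and
\item in all degrees if a singularity of one of the last two types is \emph{holomorphically contractible}, \cite{Jor14}. This extends work of Reiffen~\cite{Rei67} and Ferrari~\cite{Fer70} on K\"ahler forms.
\end{itemize}
Some restriction is unavoidable. For example, the K\"ahler de Rham complex of an isolated hypersurface singularity is exact only in the quasihomogeneous case, by a theorem of K.~Saito~\cite{Sai71}.

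In this paper the singularities are arbitrary, and in particular need not be isolated. We show that the failure of the Poincar\'e Lemma is nevertheless subject to a universal bound.

\subsection*{The Poincar\'e Lemma for arbitrary singularities.}
Our results involve the \emph{trace ideal}
\[\ft=\im\bigl((\Omega^n_X)^*\otimes\Omega^n_X\to\sO_X\bigr)\]
of the sheaf of K\"ahler forms of top degree. Its zero set is $X_\sing$ and it contains the Jacobian ideal $\Jac_X$, see Lemma~\ref{lem-trace}. Thus the next two theorems also hold with $\Jac_X$ in place of $\ft$.

\begin{thm}[Uniform Poincar\'e Lemma, Section~\ref{ssec-proof-main}]\label{thm-main}
Let $p\in X$ be a point on a normal complex space and let $i\geq 2$. Then every closed form
\[\alpha\in\ft^{\,2i-2}\cdot\Omega^{[i]}_{X,p}\]
is exact, i.e., $\alpha=d\beta$ for some $\beta\in\Omega^{[i-1]}_{X,p}$.
\end{thm}

The exponent involves only the degree of the form. It is independent of the dimension, the embedding dimension and the multiplicity of $X$, and of the numerical data of a resolution. For the singularities of the minimal model program it can be lowered.

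\begin{thm}[The klt case, Section~\ref{ssec-proof-klt}]\label{thm-klt}
Let $p\in X$ be a point on a locally algebraic klt base space and let $i\geq 3$. Then every closed form in $\ft^{\,2i-4}\cdot\Omega^{[i]}_{X,p}$ is exact.
\end{thm}

For $i=2$ the same formula gives the known exactness in degree two. One might hope for an exponent that grows more slowly with $i$. This is ruled out by the following examples.

\begin{prop}[Optimality, Section~\ref{sec-examples}]\label{prop-optimal}
\leavevmode
\begin{enumerate}
\item\label{it-opt-general} For every $i\geq 2$ there exists a normal isolated hypersurface singularity with a closed, non-exact form in $\Jac_X^{2i-4}\cdot\Omega^{[i]}_{X,p}$.
\item\label{it-opt-klt} For every $i\geq 3$ there exists a canonical isolated hypersurface singularity with a closed, non-exact form in $\Jac_X^{2i-6}\cdot\Omega^{[i]}_{X,p}$.
\item\label{it-opt-surface} Let $g=x^{10}+y^{10}+z^{10}+(xyz)^4$. On $X=\{g=0\}\subset\bC^3$ the form $x\,dy\wedge dz\in\Jac_X\cdot\Omega^{[2]}_{X,0}$ has no reflexive primitive.
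\item\label{it-opt-fourfold} On the canonical singularity $0\in\{u^2+v^2+g=0\}\subset\bC^5$ the form $u\,dv\wedge dx\wedge dy\wedge dz$ has no reflexive primitive.
\end{enumerate}
\end{prop}

Hence Theorem~\ref{thm-main} is optimal for $i=2$, and both theorems are optimal up to one in all higher degrees. We do not know whether the exponents $2i-3$ and $2i-5$ suffice for $i\geq 3$. Item~(\ref{it-opt-fourfold}) also shows that no choice of torsion-free sheaves of differential forms restores the unrestricted Poincar\'e Lemma on klt spaces, see Corollary~\ref{cor-no-go}.

\subsection*{Primitives and ideals.}
The theorem of Brian\c{c}on and Skoda~\cite{BS74} compares the powers of an ideal with their integral closures, up to a shift that depends only on the dimension. On a singular space one must in addition multiply by the Jacobian ideal, see~\cite{LS81,EIM11}. Our second main result says that integration of closed forms obeys a law of the same shape.

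\begin{thm}[Brian\c{c}on-Skoda theorem for the exterior derivative, Section~\ref{ssec-proof-bs}]\label{thm-bs}
Let $X$ be a normal complex space of dimension $n$, let $\sI\subset\sO_X$ be any coherent ideal, and let $i,k\geq 1$. Then every closed form in
\[\ft^{\,2i}\cdot\sI^{\,k+i+n-2}\cdot\Omega^{[i]}_{X,p}\]
has a primitive in $\sI^k\cdot\Omega^{[i-1]}_{X,p}$.
\end{thm}

Taking $\sI=\ft$ and $k=1$, we see that closed forms in $\ft^{\,3i+n-1}\cdot\Omega^{[i]}_{X,p}$ have primitives that are K\"ahler forms modulo torsion, by Lemma~\ref{lem-trace}(\ref{it-trace-kaehler}). So there is a uniform Poincar\'e Lemma for these forms as well, and for the $h$-differential forms of~\cite{Jor14}.

Together, Theorems~\ref{thm-main} and~\ref{thm-bs} give the following answer to J\"order's question: $P^i_{\mathrm{refl}}(X_p)$ is an infinitesimal invariant of explicitly bounded order along the singular locus.

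\begin{cor}[The cohomology of $(\star)$, Section~\ref{ssec-proof-bs}]\label{cor-cohomology}
For $i\geq 2$ the natural map
\[P^i_{\mathrm{refl}}(X_p)\longrightarrow\Omega^{[i]}_{X,p}\big/\bigl(d\Omega^{[i-1]}_{X,p}+\ft^{\,2i-2}\cdot\Omega^{[i]}_{X,p}\bigr)\]
is injective. Its image consists of the classes of those forms $\alpha$ that satisfy $d\alpha\in\ft^{\,5i+n-1}\cdot\Omega^{[i+1]}_{X,p}$. In particular, a closed form that has a formal primitive along $X_\sing$ has a convergent primitive.
\end{cor}

\subsection*{Further consequences}

\subsubsection*{Infinitesimal neighborhoods.}
Let $Z$ be a closed subspace of a complex manifold, with ideal $\sI$, and let $Z_k$ be the subspace defined by $\sI^k$. The space $Z$ may be non-normal or non-reduced. The formal Poincar\'e Lemma, due to Deligne, Herrera-Lieberman~\cite{HL71} and Hartshorne~\cite{Har75}, states that the inverse limit of the K\"ahler de Rham complexes $\Omega^\bullet_{Z_k}$ resolves $\bC_Z$. We show that the limit can be replaced by one thickening whose order does not depend on $Z$.

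\begin{thm}[Poincar\'e Lemma at finite order, Section~\ref{ssec-proof-nbhd}]\label{thm-nbhd}
Let $Z$ be a closed complex subspace of a complex manifold of dimension $n$.
\begin{enumerate}
\item\label{it-nbhd-local} For $i\geq 1$, the restriction to $Z$ of a closed $i$-form on $Z_{i+n}$ is locally exact.
\item\label{it-nbhd-global} For every $k$ the natural map induces an isomorphism
\[H^k(Z,\bC)\cong\im\Bigl(\bH^k(Z,\Omega^\bullet_{Z_{2n}})\to\bH^k(Z,\Omega^\bullet_Z)\Bigr).\]
\end{enumerate}
\end{thm}

Bloom and Herrera~\cite{BH69} proved that $H^k(Z,\bC)$ is a direct summand of $\bH^k(Z,\Omega^\bullet_Z)$. Item~(\ref{it-nbhd-global}) identifies this summand in terms of coherent sheaves.

\subsubsection*{Reflexive forms and global topology.}
There is an intrinsic counterpart on normal spaces. We write $\ft^{\,m-\bullet}\Omega^{[\bullet]}_X$ for the subcomplex of $\Omega^{[\bullet]}_X$ with terms $\ft^{\,m-a}\cdot\Omega^{[a]}_X$.

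\begin{thm}[Section~\ref{ssec-proof-global}]\label{thm-global}
Let $X$ be a normal complex space of dimension $n$. Then, for every $k$,
\[H^k(X,X_\sing;\bC)\cong\im\Bigl(\bH^k\bigl(X,\ft^{\,4n+3-\bullet}\Omega^{[\bullet]}_X\bigr)\to\bH^k\bigl(X,\ft^{\,n+2-\bullet}\Omega^{[\bullet]}_X\bigr)\Bigr).\]
\end{thm}

\subsubsection*{Symplectic forms and volume forms.}
Relative Darboux theorems along singular subsets of a manifold were proved in~\cite{DJZ08} under a quasihomogeneity assumption. Theorem~\ref{thm-bs} gives a version in which both the subspace and the ambient normal space are arbitrary.

\begin{cor}[Theorem of Darboux-Moser type, Section~\ref{ssec-proof-moser}]\label{cor-moser}
Let $X$ be a normal complex space of dimension $n$ and let $Z\ni p$ be a closed subspace with ideal $\sI$. Let $\omega_0,\omega_1$ be symplectic forms $(i=2)$ or volume forms $(i=n)$ on $X_\sm$ such that
\[\omega_1-\omega_0\in\ft^{\,2i}\cdot\sI^{\,i+n-1}\cdot\Omega^{[i]}_{X,p}.\]
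Then $\phi^*\omega_1=\omega_0$ for an automorphism $\phi$ of the germ $X_p$ that restricts to the identity on $Z_p$.
\end{cor}

\subsection{Outline of the paper.}
The proofs compare two complexes on a functorial resolution of $X$. The first is a twisted logarithmic de Rham complex, of the kind used in~\cite{SvS85,CF02,Jor14}. It is exact along the exceptional set, but its terms have higher direct images. Serre vanishing would remove them after a twist, at the price of an uncontrolled exponent that depends on $X$.

The second complex is built from the Nash bundle. It need not be exact, but its terms have no higher direct images after an \emph{explicit} twist. The central observation is that the first complex is contained in the second, because the vector fields on $X$ lift to the resolution. A comparison of logarithmic forms with forms of controlled order also underlies the work of Deligne and Dimca~\cite{DD90} on hypersurface complements.

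Section~\ref{sec-prelim} collects notation and the results that we quote. Section~\ref{sec-nash} treats the Nash bundle. The two complexes are compared in Section~\ref{sec-poincare}, which contains the proofs of the main theorems. The further consequences are derived in Section~\ref{sec-applications}, and the examples are constructed in Section~\ref{sec-examples}.

\section{Trace ideals and resolutions}\label{sec-prelim}

\subsection{Notation}
Throughout, $X$ is a connected normal complex space of dimension $n\geq 1$. We write $\Omega^a_X$ for K\"ahler forms, $\Omega^a_X/\mathrm{tor}\subset\Omega^{[a]}_X$ for their image in the reflexive forms, and $\omega_X^{[\nu]}$ for the $\nu$-th reflexive power of $\Omega^{[n]}_X$. A vector field is a derivation of $\sO_X$. By normality, functions and vector fields on $X_\sm$ extend to $X$.

As in~\cite{Jor14}, a \emph{locally algebraic klt base space} is locally an open subset of a variety $V$ that carries an effective $\bQ$-divisor $\Gamma$ with $(V,\Gamma)$ klt.

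\subsection{The trace ideal}
For a coherent sheaf $\sF$ we put $\tr(\sF)=\im(\sF^*\otimes\sF\to\sO_X)$, so that $\ft=\tr(\Omega^n_X)$. Sections of $(\Omega^n_X)^*$ are the same as $n$-vector fields on $X_\sm$. They pair with reflexive $n$-forms to give holomorphic functions on $X$.

\begin{notation}\label{not-xi}
Let $\theta\in(\Omega^n_{X,p})^*$ and $z_1,\dots,z_n\in\sO_{X,p}$. We write $dz=dz_1\wedge\dots\wedge dz_n$. The functions $\theta(dz)$ generate $\ft_p$. For $1\leq k\leq n$ we define a vector field $\xi_k$ by
\[\xi_k(h)=\theta(dz_1\wedge\dots\wedge dz_{k-1}\wedge dh\wedge dz_{k+1}\wedge\dots\wedge dz_n)\in\ft_p.\]
Then $\xi_k(z_l)=\delta_{kl}\cdot\theta(dz)$, and Cramer's rule gives
\begin{equation}\label{eqn-cramer}
\textstyle\theta(dz)\cdot dh=\sum_k\xi_k(h)\cdot dz_k\qquad\text{on }X_\sm.
\end{equation}
\end{notation}

\begin{lem}\label{lem-trace}
The trace ideal has the following properties.
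\begin{enumerate}
\item\label{it-trace-jac} It contains $\Jac_X$, and its zero set is $X_\sing$.
\item\label{it-trace-stable} Every local vector field on $X$ preserves $\ft$, and also $\tr(\omega_X^{[\nu]})$ for all $\nu$.
\item\label{it-trace-kaehler} For all $a$ we have $\ft\cdot\Omega^{[a]}_X\subset\Omega^a_X/\mathrm{tor}$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $X$ locally into $\bC^{n+c}$ and let $f_1,\dots,f_c$ vanish on $X$. The rule
\[\sigma\mapsto (df_1\wedge\dots\wedge df_c\wedge\sigma)/(dx_1\wedge\dots\wedge dx_{n+c})\]
defines an $n$-vector field on $X_\sm$, because at each smooth point the $df_l$ are either linearly dependent or span the conormal space. Its values include the maximal minors of the Jacobian matrix of $f_1,\dots,f_c$. Hence $\Jac_X\subset\ft$, and $\ft$ has no zeros on $X_\sm$.

Conversely, suppose that some $\theta(dz)$ is a unit at $p$. Then $\xi_1,\dots,\xi_n$ are linearly independent at $p$. Their flows move $p$ through an $n$-dimensional set, which cannot lie in $X_\sing$. So $p$ is a smooth point. This proves Item~(\ref{it-trace-jac}).

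The ideals in Item~(\ref{it-trace-stable}) are preserved by all local automorphisms of $X$, hence by flows, hence by vector fields.

For Item~(\ref{it-trace-kaehler}) let $\sigma\in\Omega^{[a]}_{X,p}$ and suppose that $\theta(dz)\neq 0$. Expanding $\sigma$ in the generic basis $dz_K$, $|K|=a$, gives
\[\textstyle\theta(dz)\cdot\sigma=\sum_{K}\pm\,\theta(\sigma\wedge dz_{K^c})\cdot dz_K.\]
The coefficients on the right are holomorphic.
\end{proof}

\subsection{Results from the literature}

\begin{fact}[Functorial principalization, {\cite[Thms.~3.35, 3.36 and 3.44--3.45]{Kol07}}, {\cite{Wlo09}}]\label{fact-resolution}
Let $\fa\subset\sO_X$ be a non-zero coherent ideal whose zero set $Z$ contains $X_\sing$. Then there exists a resolution $\pi:Y\to X$, projective locally over $X$ and isomorphic over $X\setminus Z$, with the following properties.
\begin{enumerate}
\item The ideal $\fa\cdot\sO_Y$ is invertible, and $E=\pi^{-1}(Z)_{\mathrm{red}}$ is an snc divisor.
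\item\label{it-lift} Every local vector field on $X$ that preserves $\fa$ lifts to a vector field on $Y$ that is logarithmic along $E$.
\end{enumerate}
\end{fact}

Here one first resolves $X$ and then principalizes the pull-back of $\fa$. Both steps commute with smooth morphisms, so the flow of a vector field preserving $\fa$ lifts to $Y$. The lifted flow preserves $\fa\cdot\sO_Y$ and hence $E$. This gives Item~(\ref{it-lift}), compare~\cite[Sect.~4]{GKK10}.

\begin{fact}[Relative Kawamata-Viehweg vanishing, {\cite[Sect.~3]{Nak87}}]\label{fact-kv}
Let $\psi:P\to X$ be a surjective projective morphism from a complex manifold. Let $\mathscr H$ be a line bundle on $P$ and let $\Delta$ be a $\bQ$-divisor with snc support and coefficients in $[0,1)$. If $\mathscr H-\Delta$ is $\psi$-nef and $\psi$-big, then $R^q\psi_*(\omega_P\otimes\mathscr H)=0$ for $q>0$.
\end{fact}

The last fact is needed only for Theorem~\ref{thm-klt}.

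\begin{fact}[Extension theorem, {\cite{GKKP11}, \cite[Thm.~2.12]{GKP14}}]\label{fact-extension}
If $\pi:Y\to X$ is a resolution of a locally algebraic klt base space, then $\pi_*\Omega^a_Y=\Omega^{[a]}_X$ for all $a$.
\end{fact}

\section{The Nash bundle on a functorial resolution}\label{sec-nash}

\begin{notation}\label{not-setup}
Fix a non-zero coherent ideal $\sI\subset\sO_X$ and an integer $\nu\geq 0$, and put $\fb=\tr(\omega_X^{[\nu]})$. Outside Section~\ref{ssec-proof-klt} we take $\nu=0$, so that $\fb=\sO_X$. Let $\pi:Y\to X$, $Z$ and $E$ be obtained from Fact~\ref{fact-resolution} for $\fa=\ft\cdot\fb\cdot\sI$. Factors of an invertible ideal are invertible. We can therefore write
\[\ft\cdot\sO_Y=\sO_Y(-F),\qquad\sI\cdot\sO_Y=\sO_Y(-G).\]
The zeros of $\fb$ lie in $X_\sing$, so the effective divisor $F+G$ has support $E$. Finally, the \emph{Nash bundle} is the sheaf
\[\sN=\im\bigl(\pi^*\Omega^1_X\to\Omega^1_Y\bigr).\]
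\end{notation}

\subsection{Comparison with logarithmic forms}
We call a sheaf on $Y$ \emph{$\pi$-generated} if it is generated by global sections locally over $X$.

\begin{prop}\label{prop-nash}
In the situation of Notation~\ref{not-setup} the following hold.
\begin{enumerate}
\item\label{it-nash-free} The sheaf $\sN$ is locally free, with local bases of the form $dz_1,\dots,dz_n$ for functions $z_k$ on $X$.
\item\label{it-nash-gen} The sheaves $\sN$, $\sO_Y(-F)$, $\sO_Y(-G)$ and $\sL:=(\det\sN)^{-1}(-F)$ are $\pi$-generated.
\item\label{it-nash-log} As sheaves of meromorphic forms, $\sN\subset\Omega^1_Y(\log E)\subset\sN(F+G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in Y$ and $p=\pi(y)$. Choose $\theta$ and $z_1,\dots,z_n$ as in Notation~\ref{not-xi} such that $\theta(dz)$ generates $\sO_Y(-F)$ at $y$. For any $h\in\sO_{X,p}$ the quotients $\xi_k(h)/\theta(dz)$ are then holomorphic at $y$. By Equation~\eqref{eqn-cramer} the forms $dz_1,\dots,dz_n$ generate $\sN_y$. They are generically independent, and Item~(\ref{it-nash-free}) follows.

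In Item~(\ref{it-nash-gen}) only $\sL$ requires an argument. Every element of $(\Omega^n_{X,p})^*$ maps $\det\sN$ into $\sO_Y(-F)$, and so defines a section of $\sL$ near $\pi^{-1}(p)$. The section defined by the chosen $\theta$ generates $\sL$ at $y$.

The first inclusion in Item~(\ref{it-nash-log}) is clear. For the second choose $g\in\sI_p$ generating $\sO_Y(-G)$ at $y$. The vector fields $g\xi_k$ take values in $\sI$, and they preserve $\ft$ and $\fb$ by Lemma~\ref{lem-trace}(\ref{it-trace-stable}). Hence they preserve $\fa$ and lift to logarithmic vector fields on $Y$. Now let $\tau\in\Omega^1_Y(\log E)_y$ and write $\tau=\sum_k\tau_k\,dz_k$ with meromorphic coefficients. Then
\[g\cdot\theta(dz)\cdot\tau_k=\tau(g\xi_k)\]
is holomorphic at $y$. This means that $\tau_k\in\sO_Y(F+G)_y$.
\end{proof}

\subsection{A vanishing theorem}

\begin{defn}\label{defn-admissible}
An integral divisor $B$ supported on $E$ is \emph{admissible} if there is a $\bQ$-divisor $\Delta$ supported on $E$, with coefficients in $[0,1)$, such that $B-K_Y-\Delta$ is $\pi$-nef.
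\end{defn}

\begin{example}\label{ex-mather}
Let $\widehat K\geq 0$ be the Mather discrepancy, defined by $\det\sN=\omega_Y(-\widehat K)$. Put
\[B_0=\widehat K-F.\]
Then $\sO_Y(B_0)=\omega_Y\otimes\sL$, so $B_0$ is admissible. It satisfies $B_0\geq -F$. Both $B_0$ and $F$ are $\pi$-exceptional.
\end{example}

For $a=0$ the next proposition is a variant of local vanishing for Mather multiplier ideals~\cite{EIM11}. Twisting by powers of the determinant is a classical device for tensor powers of vector bundles, see~\cite{Dem88}.

\begin{prop}\label{prop-vanishing}
Let $B$ be admissible. If $s\geq a\geq 0$ and $t\geq 0$, then
\[R^q\pi_*\bigl(\textstyle\bigwedge^a\sN\otimes\sO_Y(B-sF-tG)\bigr)=0\qquad\text{for all }q>0.\]
\end{prop}

\begin{proof}
Since $\sO_Y(-F)=\det\sN\otimes\sL$, the bundle in question is a direct summand of
\begin{equation}\label{eqn-tensor}
\omega_Y\otimes(\sN\otimes\det\sN)^{\otimes a}\otimes\sM,
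\end{equation}
where
\[\sM=\omega_Y^{-1}\otimes\sL^{a}\otimes\sO_Y\bigl(B-(s-a)F-tG\bigr).\]
With $\Delta$ as in Definition~\ref{defn-admissible}, the class $\sM-\Delta$ is $\pi$-nef by Proposition~\ref{prop-nash}(\ref{it-nash-gen}).

Let $\rho:P\to Y$ be the fiber product of $a$ copies of the bundle $\bP(\sN)$ of one-dimensional quotients. Put
\[\mathscr H=\sO_P(n+1,\dots,n+1)\otimes\rho^*\sM.\]
The relative canonical bundle of $\bP(\sN)$ is $\sO(-n)\otimes\det\sN$. Therefore $\rho_*(\omega_P\otimes\mathscr H)$ is the bundle~\eqref{eqn-tensor}, and the higher direct images under $\rho$ vanish.

Since $\sN$ is $\pi$-generated, $\mathscr H-\rho^*\Delta$ is nef over $X$. It is ample on the general fiber $(\bP^{n-1})^a$ of $P\to X$, hence big over $X$. The divisor $\rho^*\Delta$ has snc support and coefficients in $[0,1)$. Fact~\ref{fact-kv} for $\pi\circ\rho$, applied locally over $X$, and the Leray spectral sequence give the assertion.
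\end{proof}

\subsection{A division lemma}
The following is the Koszul complex proof of Skoda's theorem, see~\cite[Sect.~9.6]{Laz04}.

\begin{lem}\label{lem-division}
Let $\sV=\bigwedge^a\sN\otimes\sO_Y(B_0-aF)$. Then for every $k\geq 0$ we have
\[\pi_*\sV\bigl(-(k+n-1)G\bigr)\subset\sI^k\cdot\Omega^{[a]}_X\quad\text{and}\quad\pi_*\sV\bigl(-(k+n-1)F\bigr)\subset\ft^k\cdot\Omega^{[a]}_X.\]
\end{lem}

\begin{proof}
The two statements have the same proof, and we treat the first. Let $p\in X$. The compact fiber $\pi^{-1}(p)$ has dimension at most $n-1$. Hence $n$ general linear combinations $g_1,\dots,g_n$ of generators of $\sI_p$ generate $\sO_Y(-G)$ near this fiber. Their Koszul complex gives exact sequences
\[0\to\sV\bigl(-(m-n)G\bigr)\to\cdots\to\sV\bigl(-(m-1)G\bigr)^{\oplus n}\to\sV(-mG)\to 0.\]
For $m\geq n$ no term has higher direct images, by Proposition~\ref{prop-vanishing}. The sequence thus stays exact after applying $\pi_*$, and
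\[\pi_*\sV(-mG)=\sI\cdot\pi_*\sV\bigl(-(m-1)G\bigr)\qquad\text{at }p.\]
Iterating, we get $\pi_*\sV(-(k+n-1)G)\subset\sI^k\cdot\pi_*\sV$. Finally $\pi_*\sV\subset\Omega^{[a]}_X$, because $B_0$ and $F$ are exceptional.
\end{proof}

\section{The uniform Poincar\'e Lemma}\label{sec-poincare}

\subsection{Preparation: Two complexes on the resolution}
We keep Notation~\ref{not-setup}, and denote by $j:X\setminus Z\to X$ the inclusion.

\begin{const}\label{const-complexes}
Let $D$ be an effective divisor whose support is all of $E$. Let $B$ be admissible and let $s,t\in\bZ$. We define sheaves of meromorphic forms
\begin{align*}
\sK^a_D&=\Omega^a_Y(\log E)\otimes\sO_Y(-D),\\
\sC^a&=\textstyle\bigwedge^a\sN\otimes\sO_Y\bigl(B-(s-a)F-(t-a)G\bigr).
\end{align*}
\end{const}

For any divisor $A$ supported on $E$ we have
\begin{equation}\label{eqn-dlog}
d\,\sO_Y(A)\subset\Omega^1_Y(\log E)\otimes\sO_Y(A).
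\end{equation}
In particular $\sK^\bullet_D$ is a complex. The next lemma is standard.

\begin{lem}\label{lem-log-exact}
The natural map $j_!\bC\to R\pi_*\sK^\bullet_D$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Away from $E$ the map $\pi$ is an isomorphism and $\sK^\bullet_D$ is the usual de Rham complex. As $\pi$ is proper, it suffices to show that $\sK^\bullet_D$ is exact at every point of $E$.

Choose local coordinates with $E=\{y_1\cdots y_e=0\}$ and put $\eta=y_1\,\partial/\partial y_1$. Contraction with $\eta$ preserves $\sK^\bullet_D$, so the Lie derivative along $\eta$ is null-homotopic by Cartan's formula. In the standard logarithmic frame, this Lie derivative acts on coefficients by $y_1\,\partial/\partial y_1$. The coefficients range over a principal monomial ideal contained in $(y_1)$, on which this operator is bijective. A complex with a null-homotopic automorphism is exact.
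\end{proof}

\begin{lem}\label{lem-inclusion}
The sheaves $\sC^a$ form a complex under $d$. If
\begin{equation}\label{eqn-condition}
-D\leq B-sF-tG,
\end{equation}
then $\sK^\bullet_D$ is a subcomplex of $\sC^\bullet$.
\end{lem}

\begin{proof}
Put $A=B-(s-a)F-(t-a)G$. By Proposition~\ref{prop-nash}(\ref{it-nash-free}), a local section of $\sC^a$ is a sum of terms $h\,dz_K$ with $h\in\sO_Y(A)$. The derivative of such a term is $dh\wedge dz_K$. By~\eqref{eqn-dlog} and Proposition~\ref{prop-nash}(\ref{it-nash-log}) we have $dh\in\sN(A+F+G)$. Hence $dh\wedge dz_K\in\sC^{a+1}$.

Taking exterior powers in Proposition~\ref{prop-nash}(\ref{it-nash-log}) gives
\[\textstyle\Omega^a_Y(\log E)\subset\bigwedge^a\sN\otimes\sO_Y(aF+aG).\]
Together with~\eqref{eqn-condition} this proves the second assertion.
\end{proof}

\begin{prop}\label{prop-key}
Let $i\geq 1$. In Construction~\ref{const-complexes} assume~\eqref{eqn-condition} and
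\[s\geq 2i-4,\qquad t\geq i-2.\]
Then for every $p\in X$, every closed form $\alpha\in(\pi_*\sK^i_D)_p$ has a primitive in $(\pi_*\sC^{i-1})_p$.
\end{prop}

\begin{proof}
Consider the spectral sequence
\[E_1^{a,q}=(R^q\pi_*\sC^a)_p\implies(R^{a+q}\pi_*\sC^\bullet)_p.\]
By Lemma~\ref{lem-inclusion} the form $\alpha$ defines a class $[\alpha]\in E_2^{i,0}$. We need to show that this class is zero.

Its image under the edge map $E_2^{i,0}\to(R^i\pi_*\sC^\bullet)_p$ comes from $(R^i\pi_*\sK^\bullet_D)_p$, and this group vanishes by Lemma~\ref{lem-log-exact}.

It remains to see that the edge map is injective. For $r\geq 2$ the differential arriving at $E_r^{i,0}$ starts at $E_r^{a,q}$ with $a=i-r\leq i-2$ and $q=r-1>0$. For such $a$ we have $s-a\geq a$ and $t-a\geq 0$. Hence $E_1^{a,q}=0$ by Proposition~\ref{prop-vanishing}, and all these differentials are zero.
\end{proof}

\begin{rem}\label{rem-pullback}
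If $\sI=\sO_X$, then $G=0$ and the conditions on $t$ can be ignored. The same applies to $s$ if $X$ is smooth. We also note that, by Lemma~\ref{lem-trace}(\ref{it-trace-kaehler}),
\begin{equation}\label{eqn-pullback}
\ft^{\,m+1}\cdot\sI^k\cdot\Omega^{[a]}_X\subset\pi_*\bigl(\Omega^a_Y\otimes\sO_Y(-mF-kG)\bigr)\qquad\text{for all }m,k\geq 0.
\end{equation}
\end{rem}

\subsection{Proof of Theorem~\ref{thm-main}}\label{ssec-proof-main}
We take $\sI=\sO_X$, so that $Z=X_\sing$, and
\[D=(2i-3)F,\qquad B=B_0,\qquad s=2i-4.\]
The divisor $D$ has support $E$ because $i\geq 2$. Condition~\eqref{eqn-condition} holds because $B_0\geq -F$. By~\eqref{eqn-pullback} the given form $\alpha$ lies in $(\pi_*\sK^i_D)_p$. Proposition~\ref{prop-key} provides a primitive in $(\pi_*\sC^{i-1})_p$. This primitive is holomorphic on $Y\setminus E\cong X_\sm$, so it is a reflexive form.\qed

\subsection{Proof of Theorem~\ref{thm-klt}}\label{ssec-proof-klt}
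After shrinking $X$ we have a klt pair $(X,\Gamma)$ and an integer $\nu>0$ such that $\nu(K_X+\Gamma)$ is the divisor of a meromorphic function $h$. We use Notation~\ref{not-setup} with this $\nu$ and with $\sI=\sO_X$, and choose $K_Y$ with $\pi_*K_Y=K_X$.

We first construct an \emph{effective} admissible divisor, using the limiting discrepancies of de Fernex and Hacon~\cite{dFH09}. The ideal $\fb$ is the product of the fractional ideals $\sO_X(\nu K_X)$ and $\sO_X(-\nu K_X)$. Since $\fb\cdot\sO_Y$ is invertible, we can write
\[\sO_X(-\nu K_X)\cdot\sO_Y=\sO_Y(-H).\]
This line bundle is $\pi$-generated. The $\bQ$-divisor $K_Y-\frac1\nu H$ is supported on $E$, and therefore
\[B=\bigl\lceil K_Y-\tfrac1\nu H\bigr\rceil\]
is admissible. As $\Gamma\geq 0$, the function $h$ is a section of $\sO_X(-\nu K_X)$. Hence $H\leq\nu\,\pi^*(K_X+\Gamma)$. The klt condition now shows that all coefficients of $K_Y-\frac1\nu H$ are greater than $-1$. Thus $B\geq 0$.

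Put $s=2i-4>0$ and $D=sF$. Then~\eqref{eqn-condition} holds. By Fact~\ref{fact-extension} any form in $\ft^{\,2i-4}\cdot\Omega^{[i]}_{X,p}$ lies in $(\pi_*\sK^i_D)_p$. If it is closed, Proposition~\ref{prop-key} yields a primitive, which is reflexive as before.\qed

\subsection{Proof of Theorem~\ref{thm-bs} and Corollary~\ref{cor-cohomology}}\label{ssec-proof-bs}

\begin{proof}[Proof of Theorem~\ref{thm-bs}]
We may assume that $\sI\neq 0$. Take
\[B=B_0,\qquad s=2i-2,\qquad t=k+i+n-2,\qquad D=(2i-1)F+tG.\]
Then $D$ has support $E$ and~\eqref{eqn-condition} holds. By~\eqref{eqn-pullback} the given closed form lies in $(\pi_*\sK^i_D)_p$. Proposition~\ref{prop-key} yields a primitive that is a section of
\[\textstyle\sC^{i-1}=\bigwedge^{i-1}\sN\otimes\sO_Y\bigl(B_0-(i-1)F-(k+n-1)G\bigr)\]
near $\pi^{-1}(p)$. By Lemma~\ref{lem-division} with $a=i-1$, it lies in $\sI^k\cdot\Omega^{[i-1]}_{X,p}$.
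\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cohomology}]
Injectivity is a restatement of Theorem~\ref{thm-main}. Suppose that $d\alpha\in\ft^{\,5i+n-1}\cdot\Omega^{[i+1]}_{X,p}$. We apply Theorem~\ref{thm-bs} in degree $i+1$, with $\sI=\ft$ and $k=2i-2$. This is possible because
\[2(i+1)+(2i-2)+(i+1)+n-2=5i+n-1.\]
We obtain $\beta\in\ft^{\,2i-2}\cdot\Omega^{[i]}_{X,p}$ with $d\beta=d\alpha$. The closed form $\alpha-\beta$ has the same class as $\alpha$. This proves the description of the image. The last assertion follows from injectivity, by truncating a formal primitive modulo $\ft^{\,2i-1}$.
\end{proof}

\section{Topology and normal forms}\label{sec-applications}

\subsection{Preparation: A factorization in the derived category}

\begin{lem}\label{lem-factorization}
In Construction~\ref{const-complexes} assume~\eqref{eqn-condition}, $s\geq 2n$ and $t\geq n$. Let $\sA^\bullet$ and $\sB^\bullet$ be subcomplexes of $\Omega^{[\bullet]}_X$ that agree with it on $X\setminus Z$ and satisfy
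\[\sA^\bullet\subset\pi_*\sK^\bullet_D,\qquad\pi_*\sC^\bullet\subset\sB^\bullet.\]
Then, in the derived category of sheaves of vector spaces, the inclusion $\sA^\bullet\subset\sB^\bullet$ factors as
\[\sA^\bullet\xrightarrow{\ r\ }j_!\bC\longrightarrow\sB^\bullet.\]
Here $r$ is a left inverse of the natural map $\iota:j_!\bC\to\sA^\bullet$, and the second arrow is the natural map.
\end{lem}

\begin{proof}
By Proposition~\ref{prop-vanishing} no term of $\sC^\bullet$ has higher direct images. Using Lemmas~\ref{lem-log-exact} and~\ref{lem-inclusion}, we can therefore write the inclusion as the composition
\[\sA^\bullet\to R\pi_*\sK^\bullet_D\cong j_!\bC\to R\pi_*\sC^\bullet\cong\pi_*\sC^\bullet\to\sB^\bullet.\]
Let $r$ be the part ending at $j_!\bC$. Then $r\circ\iota=\mathrm{id}$ by Lemma~\ref{lem-log-exact}. Composing the factorization with $\iota$ shows that the remaining part is the natural map.
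\end{proof}

\subsection{Proof of Theorem~\ref{thm-nbhd}}\label{ssec-proof-nbhd}
Let $X$ be the ambient manifold. We may assume that $X$ is connected and that $\sI\neq 0$. Then $F=0$, and we take $B=B_0\geq 0$. The kernel $\sA^\bullet_m$ of $\Omega^\bullet_X\to\Omega^\bullet_{Z_m}$ has terms $\sI^m\cdot\Omega^a_X+d(\sI^m)\wedge\Omega^{a-1}_X$. By~\eqref{eqn-dlog} it satisfies
\[\sA^\bullet_m\subset\pi_*\sK^\bullet_{mG}.\]

To prove Item~(\ref{it-nbhd-local}), lift the given form locally to a form $\alpha$ on $X$. Then $d\alpha$ is a closed section of $\sA^{i+1}_{i+n}$. Apply Proposition~\ref{prop-key} in degree $i+1$, with $t=i+n$ and $D=tG$. We get $d\alpha=d\beta$ for a local section $\beta$ of $\pi_*\bigl(\bigwedge^i\sN\otimes\sO_Y(B_0-nG)\bigr)$. By Lemma~\ref{lem-division} we have $\beta\in\sI\cdot\Omega^i_X$. The form $\alpha-\beta$ is closed on the manifold $X$, hence locally exact, and it has the same restriction to $Z$ as $\alpha$.

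For Item~(\ref{it-nbhd-global}) take $t=2n$ and $D=2nG$. Since $t-a\geq n$ for $a\leq n$, Lemma~\ref{lem-division} gives $\pi_*\sC^\bullet\subset\sA^\bullet_1$. By Lemma~\ref{lem-factorization} the inclusion $\sA^\bullet_{2n}\subset\sA^\bullet_1$ factors through $j_!\bC$. Its topological restriction to $Z$ is therefore zero. Now compare the exact sequences
\[\bH^k(Z,\sA^\bullet_m|_Z)\to H^k(Z,\bC)\to\bH^k(Z,\Omega^\bullet_{Z_m})\to\bH^{k+1}(Z,\sA^\bullet_m|_Z)\]
for $m=2n$ and $m=1$. The map between the last terms is zero. Hence $\bH^k(Z,\Omega^\bullet_{Z_{2n}})$ and $H^k(Z,\bC)$ have the same image in $\bH^k(Z,\Omega^\bullet_Z)$.

It remains to see that the first arrow is zero for $m=1$. The composition
\[\sA^\bullet_1\to\Omega^\bullet_X\to R\pi_*\Omega^\bullet_Y\]
factors through $R\pi_*\sK^\bullet_G$, so its restriction to $Z$ is zero. The second map is $\bC_X\to R\pi_*\bC_Y$. It has a left inverse by Poincar\'e duality, since $\pi$ is a proper map of degree one between manifolds. Thus $\sA^\bullet_1|_Z\to\Omega^\bullet_X|_Z$ is zero in the derived category.\qed

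\subsection{Proof of Theorem~\ref{thm-global}}\label{ssec-proof-global}
Let $\sA^\bullet=\ft^{\,4n+3-\bullet}\Omega^{[\bullet]}_X$ and $\sB^\bullet=\ft^{\,n+2-\bullet}\Omega^{[\bullet]}_X$. We take $\sI=\sO_X$ and
\[B=B_0,\qquad s=3n+1,\qquad D=(3n+2)F.\]
Then~\eqref{eqn-condition} holds, and $\sA^\bullet\subset\pi_*\sK^\bullet_D$ by~\eqref{eqn-pullback}. Lemma~\ref{lem-division} gives
\[\pi_*\sC^a\subset\ft^{\,2n+2-2a}\cdot\Omega^{[a]}_X\subset\sB^a\qquad\text{for }0\leq a\leq n.\]
By Lemma~\ref{lem-factorization}, the groups $\bH^k(X,\sA^\bullet)$ and $H^k(X,j_!\bC)=H^k(X,X_\sing;\bC)$ have the same image in $\bH^k(X,\sB^\bullet)$. Moreover $\sB^\bullet\subset\pi_*\sK^\bullet_F$ by~\eqref{eqn-pullback}. Lemma~\ref{lem-log-exact} then shows that $j_!\bC\to\sB^\bullet$ has a left inverse, so it is injective on cohomology.\qed

\subsection{Proof of Corollary~\ref{cor-moser}}\label{ssec-proof-moser}
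We use Moser's method. By Theorem~\ref{thm-bs} with $k=1$ we have $\omega_1-\omega_0=d\beta$ for some $\beta\in\sI\cdot\Omega^{[i-1]}_{X,p}$. Put $\omega_\tau=\omega_0+\tau(\omega_1-\omega_0)$.

The top exterior power of $\omega_0$ generates $\Omega^{[n]}_{X,p}$, and that of $\omega_\tau$ is congruent to it modulo $\sI\cdot\Omega^{[n]}_{X,p}$. After shrinking $X$, all $\omega_\tau$ with $\tau$ near $[0,1]$ are therefore non-degenerate on $X_\sm$. Contraction with $\omega_\tau$ is then an isomorphism $T_X\cong\Omega^{[i-1]}_X$ of reflexive sheaves. Let $\xi_\tau\in\sI\cdot T_X$ correspond to $-\beta$.

This time-dependent vector field vanishes on $Z$, and in particular at $p$. Its flow $\phi_\tau$ thus exists near $p$ for $0\leq\tau\leq 1$ and restricts to the identity on $Z$. Cartan's formula gives $\frac{d}{d\tau}\phi_\tau^*\omega_\tau=0$ on $X_\sm$. Take $\phi=\phi_1$.\qed

\section{On the optimality of the exponents}\label{sec-examples}

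\subsection{Preparation: A linear form that detects non-exactness}
Let $0\in X=\{f=0\}\subset\bC^{n+1}$ be a normal hypersurface singularity. The residue $\omega$ of $dx_0\wedge\dots\wedge dx_n/f$ generates $\Omega^{[n]}_{X,0}$. All forms $h\omega$ are closed for reasons of degree. We write $\partial_k=\partial/\partial x_k$.

\begin{lem}\label{lem-functional}
Let $\mu:\sO_{\bC^{n+1},0}\to\bC$ be a linear form such that
\begin{equation}\label{eqn-mu}
\mu(f\cdot\partial_kg)=\mu(g\cdot\partial_kf)\qquad\text{for all }g\text{ and all }k.
\end{equation}
If $h\omega\in d\Omega^{[n-1]}_{X,0}$, then $\mu(fh)=0$.
\end{lem}

\begin{proof}
Every reflexive $(n-1)$-form is the contraction of $\omega$ with a vector field on $X$. Lift this vector field to a vector field $\xi$ on $\bC^{n+1}$, so that $\xi(f)\in(f)$. The derivative of the contraction is the Lie derivative of $\omega$, which equals $(\dv\xi-\xi(f)/f)\cdot\omega$. So if $h\omega$ is exact, then
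\[fh=f\cdot\dv\xi-\xi(f)+f^2g\]
for some $\xi$ and $g$. By~\eqref{eqn-mu} the form $\mu$ vanishes on $f\cdot\dv\xi-\xi(f)$. Writing $g=\partial_0g'$ we have
\[f^2g=f\cdot\partial_0(fg')-fg'\cdot\partial_0f,\]
so $\mu$ also vanishes on $f^2g$.
\end{proof}

The polynomials below are modeled on Malgrange's examples of monodromy with large Jordan blocks~\cite{Mal73}.

\begin{const}\label{const-example}
Let $n\geq 2$ and let $M_0,\dots,M_n\geq 2$ be integers. For $a\in\bZ^{n+1}$ put $\wt(a)=\sum_ka_k/M_k$. Let $e_0,\dots,e_n$ be the standard basis and $\one=\sum_k e_k$. Inequalities between vectors are meant componentwise. Choose $b\geq 0$ in $\bZ^{n+1}$ with $\wt(b)>1$ and let
\[f=x_0^{M_0}+\dots+x_n^{M_n}+x^b.\]
This polynomial is semi-quasihomogeneous. Thus $0\in\{f=0\}$ is an isolated, and hence normal, hypersurface singularity.

Choose $A\in\bZ^{n+1}$ such that
\[A_k<M_k\text{ for all }k\qquad\text{and}\qquad c:=\frac{\wt(A)-2}{\wt(b)-1}\notin\bZ.\]
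The numbers $\gamma_k=(A_k-c\,b_k)/M_k$ satisfy $\sum_k\gamma_k=2-c$. For $m\in\bZ^{n+1}_{\geq 0}$ put $|m|=\sum_km_k$ and
\[\textstyle A(m)=A+\sum_km_k\,(M_ke_k-b).\]
These vectors are pairwise distinct, since $\wt(b)\neq 1$. Define $w:\bZ^{n+1}\to\bC$ by
\[w\bigl(A(m)\bigr)=\frac{\prod_k\gamma_k(\gamma_k+1)\cdots(\gamma_k+m_k-1)}{(c-1)(c-2)\cdots(c-|m|)},\]
and by $w=0$ on all other vectors. Finally set
\[\mu(x^{a-\one})=w(a)\qquad\text{for }a\geq\one.\]
We have $\wt(A(m))=\wt(A)-|m|\cdot(\wt(b)-1)$. Hence $\mu$ is non-zero on only finitely many monomials, and it defines a linear form on $\sO_{\bC^{n+1},0}$.
\end{const}

\begin{lem}\label{lem-example}
The linear form $\mu$ of Construction~\ref{const-example} satisfies~\eqref{eqn-mu}. Moreover, if $a=A(m)-b\geq\one$, then
\begin{equation}\label{eqn-value}
\mu(f\cdot x^{a-\one})=\frac{w(A(m))}{c-|m|-1}.
\end{equation}
\end{lem}

\begin{proof}
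Put $S(a)=w(a+b)+\sum_lw(a+M_le_l)$. For $a\geq\one$ this equals $\mu(f\cdot x^{a-\one})$. It suffices to check~\eqref{eqn-mu} on monomials $g=x^{a-\one+e_k}$, where $a_k\geq 0$ and $a_l\geq 1$ for $l\neq k$. For these it reads
\begin{equation}\label{eqn-recursion}
a_k\cdot S(a)=M_k\cdot w(a+M_ke_k)+b_k\cdot w(a+b).
\end{equation}

Suppose that $a+M_le_l=A(m')$ for some $l$ and $m'$. Then $m'_l\geq 1$, because otherwise $a_l\leq A_l-M_l<0$. It follows that $a+b=A(m'-e_l)$. Thus all terms in~\eqref{eqn-recursion} vanish unless $a+b=A(m)$ for some $m\geq 0$.

In that case $a+M_le_l=A(m+e_l)$ for every $l$. Writing $W=w(A(m))$ and $c'=c-|m|-1$, we have
\[w(a+M_le_l)=W\cdot(\gamma_l+m_l)/c'.\]
Therefore
\[S(a)=W\cdot\Bigl(1+\frac{2-c+|m|}{c'}\Bigr)=\frac{W}{c'},\]
which proves~\eqref{eqn-value}. The right hand side of~\eqref{eqn-recursion} equals
\[\frac{W}{c'}\bigl(M_k\gamma_k+M_km_k+b_kc'\bigr)=\frac{W}{c'}\bigl(A_k+M_km_k-(|m|+1)\,b_k\bigr)=\frac{W}{c'}\cdot a_k,\]
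as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-optimal}}
By Lemmas~\ref{lem-functional} and~\ref{lem-example} it suffices in each case to choose $A$ and $h$ with $\mu(fh)\neq 0$.

\begin{proof}[Proof of Items~(\ref{it-opt-general}) and~(\ref{it-opt-klt})]
For $e\in\{1,2\}$ and $q\geq 2$ consider
\[f=u_1^2+\dots+u_e^2+x_1^{5q-2}+\dots+x_q^{5q-2}+(x_1\cdots x_q)^5.\]
This hypersurface has dimension $i=q+e-1$. Let $A$ have the entry $1$ at each $u_k$, the entry $5q-4+\epsilon$ at $x_1$, and the entry $5q-4$ at $x_2,\dots,x_q$, where $\epsilon\in\{0,1\}$. The two resulting values of $c$ differ by $\frac12$, so we can choose $\epsilon$ with $c\notin\bZ$.

Let $m$ have the entry $q-2$ at $u_1$ and zero elsewhere. The monomial with exponent $A(m)-b-\one$ is
\[h=u_1^{2q-4}\,x_1^\epsilon\in\Jac_X^{2q-4}.\]
The number $\gamma_k$ belonging to $u_1$ is $\frac12$, so $\mu(fh)\neq 0$ by~\eqref{eqn-value}. For $e=1$ we have $2q-4=2i-4$, which gives Item~(\ref{it-opt-general}).

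For $e=2$ we have $2q-4=2i-6$. In this case the section $x_2=\dots=x_q=0$ is a Du Val singularity. Hence $0\in X$ is rational by Elkik's theorem~\cite{Elk78}. Being Gorenstein, it is canonical. This gives Item~(\ref{it-opt-klt}).
\end{proof}

\begin{proof}[Proof of Item~(\ref{it-opt-surface})]
For $f=g$ take $A=(9,9,9)$. Then $c=\frac72$ and $\gamma_k=-\frac12$. We have $x\,dy\wedge dz=h\omega$ with
\[h=x\cdot\partial f/\partial x=10\,x^{10}+4\,(xyz)^4\in\Jac_X.\]
Equation~\eqref{eqn-value} for $m=(1,0,0)$ and for $m=0$ gives
\[\mu(fh)=10\cdot\frac{-1/2}{(5/2)(3/2)}+4\cdot\frac{1}{5/2}=\frac4{15}\neq 0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Item~(\ref{it-opt-fourfold})]
The singularity defined by $f=u^2+v^2+g$ is canonical by the argument used for Item~(\ref{it-opt-klt}). Take $A=(1,1,9,9,9)$, so that $c=\frac{17}2$. Equation~\eqref{eqn-value} for $m=(1,0,0,0,0)$ gives
\[\mu(fu^2)=\frac{1/2}{(15/2)(13/2)}\neq 0.\]
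It remains to note that $u\,dv\wedge dx\wedge dy\wedge dz=2u^2\omega$.
\end{proof}

\begin{cor}\label{cor-no-go}
Let $0\in X$ be the singularity in Proposition~\ref{prop-optimal}(\ref{it-opt-surface}) or~(\ref{it-opt-fourfold}). Let $\sA^\bullet$ be a complex of torsion-free coherent $\sO_X$-modules with $\bC$-linear differentials. Suppose that $\sA^0=\sO_X$ and that $\sA^\bullet$ restricts to the de Rham complex on $X_\sm$. Then $\sA^\bullet$ is not a resolution of $\bC_X$.
\end{cor}

\begin{proof}
By torsion-freeness, $\sA^\bullet$ is a subcomplex of $\Omega^{[\bullet]}_X$. It is stable under $d$ and under multiplication by functions. By induction on $a$ it therefore contains all forms $h_0\,dh_1\wedge\dots\wedge dh_a$. In particular it contains the closed form exhibited in Proposition~\ref{prop-optimal}, which has no primitive even in $\Omega^{[\bullet]}_{X,0}$.
\end{proof}

\end{document}
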